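\documentclass[reprint,amssymb,amsmath,aip,jap]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{Room temperature single photon receiver for quantum key distribution without a dark count distance limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a noisy gated single photon detector, preceded by a shutter and a weak local oscillator, allows quantum key distribution (QKD) at any loss. We prove finite-key security against coherent attacks in which the eavesdropper also controls the dark counts, afterpulses and dead time of the detector. The key rate stays linear in the transmittance $T$, even far below the dark count probability $d$. For $T\le d$, of order $d\ln(1/\epsilon)/T^2$ gates suffice at security level $\epsilon$, and we prove that this order is optimal for laser sources and passive receivers without feed-forward. In a model of a sine gated InGaAs/InP diode at $20^\circ$C with 99\,\% visibility, our bounds give $10^6$ secret bits in 22 hours over 40~dB, or 200~km of standard fiber.
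\end{abstract}
\maketitle

Uncooled InGaAs/InP avalanche diodes are attractive for compact QKD systems, but their dark counts restrict the range. Walenta \emph{et al.}~\cite{Walenta} built a 1.25~GHz sine gated detector with efficiency $\eta=0.1$ and dark count probability $d=1.5\cdot10^{-5}$ per gate at $20^\circ$C, and found it suitable for QKD over more than 25~km. Comandar \emph{et al.}~\cite{Comandar} reached 100~km, the longest distance we know of with such diodes at room temperature. A link of 307~km required strong cooling~\cite{Korzh}.

In the usual analysis, dark counts are attributed to the eavesdropper Eve as channel errors. The key then vanishes once the overall transmittance $T$, which includes $\eta$, falls to the order of $d$. Pirandola~\cite{Pirandola} recently gave the limits for qubit protocols in this setting: $T\gtrsim Y_0$ for two bases and $T\gtrsim Y_0/2$ for three, where $Y_0$ is the background probability per signal. For the detector of Ref.~\onlinecite{Walenta} and two gates per qubit, these are 176~km and 191~km at 0.2~dB/km, even with ideal single photons and unlimited time. Trusting the dark counts raises the error thresholds~\cite{Boileau}. A proposal to remove the cutoff altogether needs quantum gates on the received photons~\cite{Shu}. Continuous-variable QKD avoids the issue by replacing photon counters with homodyne detectors~\cite{Grosshans}.

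Here, we remove the cutoff with linear optics and one unmodified detector, whose noise need be neither calibrated nor stable. The receiver Bob mixes the signal with a weak local oscillator (LO) of random sign, and the signs in the gates that click form the raw key. A dark count then selects a random bit which is useless to the sender Alice, but which Eve does not know either. A shutter lets Bob subtract these counts from the estimate of Eve's information. The smallest usable transmittance with $N$ gates becomes of order $\sqrt{d/N}$ instead of $d$.

The closest earlier work is Koashi's proof~\cite{Koashi} for the B92 protocol~\cite{Bennett} with an LO at Bob. We use his receiver model and his reduction to a qubit. There the LO is matched to the signal, and the rate drops to zero when the count rate is comparable to $d$. Displacement receivers with reverse reconciliation have recently been analyzed asymptotically against entangling-cloner attacks~\cite{Melo}. Measuring detector noise with a random switch was discussed by Qi \emph{et al.}~\cite{Qi}, who noted that it fails if Eve can make the noise depend on the switch setting. It is also related to detector decoys~\cite{Moroder}. We further borrow the twisting of phase errors~\cite{Horodecki}, used for binary coherent states in Ref.~\onlinecite{Matsuura}, and repetition coding of the raw key~\cite{Maurer,Smith,Leverrier}. For another treatment of detector memory, see Ref.~\onlinecite{Tupkary}. Our contribution is the proof that these ingredients together leave no dark count cutoff, and the matching bound on the number of gates. The work is theoretical: it does not improve the measured figures of the diode, and the numerical example is an evaluation of our bounds by hand.

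Section~\ref{sec:setup} describes the receiver and the protocol. Section~\ref{sec:char} characterizes the information available to Eve, and section~\ref{sec:perf} gives the range, its optimality and the example.

\section{Setup}\label{sec:setup}

In each of $N$ gates Alice sends the coherent state $\ket{a\sqrt\mu}$ with a uniformly random sign $a=\pm1$. We write $\kappa=e^{-2\mu}$ for the overlap of the two states. At Bob, the light passes a shutter and a highly transmitting coupler, where a phase-locked LO can displace it, and reaches the detector. Bob chooses the type of each gate independently at random:
\begin{center}
\begin{tabular}{llll}
\hline
Type & Probability & Shutter & LO\\
\hline
K (key) & $p_K$ & open & sign $b$\\
C (check) & $p_C$ & open & sign $b$\\
S (signal) & $p$ & open & off\\
D (dark) & $p$ & closed & off\\
\hline
\end{tabular}
\end{center}
The sign $b=\pm1$ is uniform, and $p_K+p_C+2p=1$. The closed shutter may transmit a fraction $\xi<1$ of the intensity.

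\emph{Detector model.} Eve supplies an arbitrary multimode state for each gate. Without knowing Bob's setting for that gate, she also puts the detector into one of three states.
\begin{enumerate}
\item \emph{Forced}: it clicks, whatever the light.
\item \emph{Blind}: it does not click, and Eve afterwards obtains the light and the setting.
\item \emph{Live}: it is a linear loss followed by an ideal threshold detector. Eve chooses the loss and the mode and phase of the LO, subject to the mean number of detected LO photons being at most a known value $\nu$.
\end{enumerate}
After each gate Eve learns its type, whether it clicked, and $b$, except that $b$ stays secret for a click in a K gate. We call such a click a key click.

Dark counts and afterpulses are forced gates. Hold-off periods and avalanches that are missed at random are blind gates. A count registered late, as observed in Ref.~\onlinecite{Walenta}, is a blind gate followed by a forced one. Eve may choose all of these as she likes, with unlimited memory.

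The model does assume that the noise in a gate is independent of the setting in that same gate, as required in Ref.~\onlinecite{Qi}, and that the live response is linear. It therefore excludes bright-light control of the detector~\cite{Lydersen}. The states of Alice and the LO settings, including ``off'', are taken to be exact, and the laboratories leak nothing else.

Loss commutes with the shutter, and with the displacement up to a rescaling of its amplitude, so we hand the loss to Eve. In a live gate the click operators are then
\begin{equation}\label{povm}
\begin{gathered}
M_b=1-\proj{-b\alpha},\\
M_S=1-\proj{0},\qquad M_D=1-(1-\xi)^{\hat n},
\end{gathered}
\end{equation}
where $\ket\alpha$ is a coherent state of Eve's choice with $|\alpha|^2\le\nu$ and $\hat n$ is the total photon number. All click operators equal $1$ in a forced gate and $0$ in a blind gate.

\emph{Parameters.} Alice and Bob fix $\epsilon=e^{-\Lambda}$, integers $m\ge2$ and $L$, and positive numbers $\lambda,g,\tau,\gamma,U$. They set
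\begin{gather}
k=\frac{\sinh\nu}{\sinh[\nu/(1-\xi)]},\quad
w=\frac{1+\lambda}{kp},\quad w'=\frac{g}{p_C},\nonumber\\
B=\tau^2+\frac{g^2+\tau^2-2\kappa' g\tau}{\lambda},\quad
\kappa'=\kappa-\frac{\sqrt{2\Lambda/N}}{p},\nonumber\\
f=\frac{1-(1-2/m)^U}{2}+\frac{\sqrt{2U\Lambda}}{m},\label{f}
\end{gather}
and require $\delta:=\gamma\max(w,w')<1$ and $f\le1/2$.

\emph{Protocol.} After the transmission they proceed as follows over an authenticated channel.
\begin{enumerate}
\item Bob announces the types and the clicks, and both announce their signs in the C gates. Gate $i$ gets the score $y_i=-w$ for an S click, $y_i=w$ for a D click, $y_i=a_ib_iw'$ for a C click, and $y_i=0$ otherwise. They compute
\begin{equation}\label{W}
W=\frac\Lambda\gamma+N\nu B-\frac1\gamma\sum_i\ln(1+\gamma y_i)
\end{equation}
and abort if $W>(U/\gamma)\ln(1+\gamma/p_K)$.
\item Bob assigns each key click $i$ to a uniformly random bin $j(i)\in\{1,\dots,m\}$, independently. He draws a uniform string $z\in\{\pm1\}^m$ and announces all $j(i)$ and all products $b_iz_{j(i)}$.
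\item Bob sends $L$ bits about $z$. Alice estimates $z$ from these and from her signs in the key clicks. They compare two-universal hashes of length $\ell_0=\lceil\Lambda/\ln2\rceil$ and abort if these differ.
\item They apply a two-universal hash with output length
\begin{equation}\label{ell}
\ell=\lfloor m[1-h(f)]\rfloor-L-2\ell_0,
\end{equation}
where $h$ is the binary entropy in bits.
\end{enumerate}

\section{Characterization}\label{sec:char}

A protocol is $\epsilon_c$-correct if it accepts with unequal keys with probability at most $\epsilon_c$. It is $\epsilon_s$-secret if the acceptance probability times the trace distance of Bob's key from a uniform key independent of Eve is at most $\epsilon_s$.

\medskip\noindent\textbf{Theorem 1.} \emph{Against every attack in the model of section~\ref{sec:setup}, the protocol is $\epsilon$-correct and $5\sqrt\epsilon$-secret.}
\medskip

Correctness follows from the hash comparison. For secrecy we bound the phase errors in one gate, then in all gates, and then in the bins. The standard concentration inequalities used below can be found in Ref.~\onlinecite{Boucheron}.

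We purify Alice's sign by a qubit $A$ with Pauli operators $X,Z$, such that $a$ is the value of $X$ and $\langle Z\rangle=\kappa$. Let $L_\pm$ be any operators on $A$ and the light with $L_b^\dagger L_b=1\otimes M_b$. We may realize a key click by the map
\begin{equation}\label{virt}
\psi\mapsto 2^{-1/2}\sum_{b}\ket b\otimes L_b\psi ,
\end{equation}
which keeps $b$ in a qubit. Indeed, $L_b$ equals $1\otimes\sqrt{M_b}$ followed by an isometry. Measuring $b$, undoing that isometry and measuring $X$ recovers the real protocol.

If the new qubit is instead measured in the conjugate basis $(\ket{+1}\pm\ket{-1})/\sqrt2$, we call the minus outcome a phase error. In a K gate it has the operator $M_{\rm ph}=\frac14(L_+-L_-)^\dagger(L_+-L_-)$.

\medskip\noindent\textbf{Lemma 1.} \emph{For each detector state, $L_\pm$ can be chosen such that, with $G=\tau^2+(g-\tau Z)^2/\lambda$,}
\begin{equation}\label{op}
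M_{\rm ph}\le\frac{1+\lambda}{k}(M_S-M_D)-gX\otimes\frac{M_+-M_-}{2}+\nu G .
\end{equation}

\emph{Proof.} In a forced gate, a blind gate or a live gate with $\alpha=0$, we have $M_+=M_-$ and take $L_+=L_-$. The left side is then zero and the right side is nonnegative.

Otherwise write $\ket{\pm\alpha}=c_0\ket{e_0}\pm c_1\ket{e_1}$ with orthonormal $e_0,e_1$. Here $c_0\le1$ and $c_1^2=(1-e^{-2|\alpha|^2})/2\le\nu$. Let $Q$ project onto the complement of their span. Then
\[
M_b=\proj{m_b}+Q,\qquad \ket{m_b}=c_1\ket{e_0}+bc_0\ket{e_1}.
\]
For a vector $\psi$ of $A$ and the light, define two vectors of $A$ by $\phi_0=c_1\langle e_0|\psi\rangle$ and $\phi_1=c_0X\langle e_1|\psi\rangle$, and put
\[
L_b\psi=\frac{1-b\tau XZ}{\sqrt{1+\tau^2}}\,(\phi_0+bX\phi_1)\ \oplus\ Q\psi .
\]
The fraction is unitary, so $L_b^\dagger L_b=1\otimes M_b$. The component $Q\psi$ cancels in $L_+-L_-$, and
\[
\langle M_{\rm ph}\rangle=\frac{\|\phi_1-\tau Z\phi_0\|^2}{1+\tau^2}\le\|\phi_1-\tau Z\phi_0\|^2 .
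\]
Expanding the squares shows that
\begin{multline*}
(1+\lambda)\|\phi_1\|^2-2g\,{\rm Re}\langle\phi_0|\phi_1\rangle+\bra{\phi_0}G\ket{\phi_0}\\
-\|\phi_1-\tau Z\phi_0\|^2=\lambda^{-1}\|\lambda\phi_1-(g-\tau Z)\phi_0\|^2\ge0 .
\end{multline*}
We have $2\,{\rm Re}\langle\phi_0|\phi_1\rangle=\langle X\otimes(M_+-M_-)/2\rangle$. Since $G\ge0$, we also have $\bra{\phi_0}G\ket{\phi_0}\le\nu\langle G\rangle$.

It remains to bound $\|\phi_1\|$. The operator $M_S-M_D$ vanishes on the vacuum and equals $(1-\xi)^{\hat n}$ on its complement, which contains $e_1$. By the Cauchy--Schwarz inequality,
\[
\|\phi_1\|^2\le\bra{e_1}(1-\xi)^{-\hat n}\ket{e_1}\,\langle M_S-M_D\rangle .
\]
The first factor is $\sinh[|\alpha|^2/(1-\xi)]/\sinh|\alpha|^2$. It increases with $|\alpha|^2$, because $x\coth x$ increases, and so it is at most $1/k$. \hfill$\square$
\medskip

The dark count probability does not appear in Eq.~\eqref{op}: a forced click causes no phase error and cancels in $M_S-M_D$.

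Consider now the virtual experiment in which every key click is realized by Eq.~\eqref{virt} and its qubit is measured in the conjugate basis. Let $N_{\rm ph}$ be the number of phase errors.

\medskip\noindent\textbf{Lemma 2.} \emph{Except with probability $3\epsilon$,}
\[
N_{\rm ph}\ln(1+\gamma/p_K)\le\gamma W .
\]

\emph{Proof.} Alice never uses her sign in an S or D gate, so we let her privately measure $Z$ there. Her measurements and the conjugate measurements commute with all later operations, so we perform them gate by gate.

Let $\langle\cdot\rangle_i$ denote the expectation in gate $i$, conditioned on all earlier outcomes and on Eve's choice of detector state. The type of gate $i$ is independent of this conditioning. Let $e_i\in\{0,1\}$ indicate a phase error. By Lemma~1, the conditional mean of $y_i+e_i/p_K$ is at most $\nu\langle G\rangle_i$. Hence
\[
\prod_{i\le n}\bigl[1+\gamma(y_i+e_i/p_K)\bigr]\,e^{-\gamma\nu\langle G\rangle_i}
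\]
is a positive supermartingale starting at 1, a test supermartingale as in Ref.~\onlinecite{Zhang}. At most one of $y_i,e_i$ is nonzero. Markov's inequality thus gives, except with probability $\epsilon$,
\begin{multline}\label{mart}
N_{\rm ph}\ln(1+\gamma/p_K)+\sum_i\ln(1+\gamma y_i)\\
\le\Lambda+\gamma\nu\sum_i\langle G\rangle_i .
\end{multline}

Let $O$ count the S and D gates with outcome $Z=-1$. The conditional mean of its $i$th increment is $p(1-\langle Z\rangle_i)$. By the Azuma--Hoeffding inequality,
\[
p\sum_i(1-\langle Z\rangle_i)\le O+\sqrt{N\Lambda/2}
\]
except with probability $\epsilon$. On the other hand, the types could be drawn and these $Z$ measurements made before any light leaves Alice. So $O$ is binomial with mean $Np(1-\kappa)$ for every attack, and exceeds this mean by more than $\sqrt{N\Lambda/2}$ with probability at most $\epsilon$.

Together these give $\sum_i\langle Z\rangle_i\ge N\kappa'$, and therefore $\sum_i\langle G\rangle_i\le NB$. Inserting this in Eq.~\eqref{mart} proves the claim. \hfill$\square$
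\medskip

\emph{Proof of Theorem 1.} We keep the qubits $b_i$ of the key clicks unmeasured and prepare each $z_j$ as a qubit in the state $(\ket{+1}+\ket{-1})/\sqrt2$. Step~2 is performed by the controlled-NOT gates $\ket{z_{j(i)},b_i}\mapsto\ket{z_{j(i)},b_iz_{j(i)}}$, followed by measurements of the targets. In the conjugate basis these gates act in the opposite direction. Afterwards, the conjugate value of $z_j$ is therefore the parity of the number of phase errors in bin $j$.

The bins are independent of the phase errors. Given $N_{\rm ph}=n\le U$, the expected number of odd bins is $m[1-(1-2/m)^n]/2$. Moving one phase error changes this number by at most 2. By McDiarmid's inequality, it exceeds $fm$ with probability at most $\epsilon$.

Let $\Psi$ be a purification of the subnormalized state in which step~1 passes, taken just after the controlled-NOT gates. Let $\Psi'$ be its projection onto the set $J$ of conjugate strings of $z$ with weight at most $fm$. Lemma~2 and the preceding paragraph give $\|\Psi-\Psi'\|^2\le4\epsilon$. The two states are thus within trace distance $2\sqrt\epsilon$.

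We now argue as in Ref.~\onlinecite{Bouman}. Write $\Psi'=\sum_{e\in J}\ket{\tilde e}\ket{\psi_e}$ in the conjugate basis, where $|J|\le2^{mh(f)}$. For each value $z$, the Cauchy--Schwarz inequality gives
\[
\langle z|\Psi'\rangle\langle\Psi'|z\rangle\le2^{-m}|J|\sum_{e\in J}\proj{\psi_e}.
\]
Apply the rest of the protocol to $\Psi'$, including the operations that recover Alice's signs. Eve's subnormalized state for a given $z$, including the announcements of step~2, is at most $2^{-m[1-h(f)]}\sigma$, for one operator $\sigma\ge0$ of trace at most 1. Restricting to acceptance in step~3 only lowers this state. Appending the $L+\ell_0$ announced bits costs a factor $2^{L+\ell_0}$.

The min-entropy of $z$ is thus at least $H=\ell+\ell_0$. By the leftover hash lemma~\cite{Tomamichel,Berta}, the key is within $\frac12 2^{(\ell-H)/2}\le\frac12\sqrt\epsilon$ of an ideal one. Replacing $\Psi'$ by $\Psi$ in both the real and the ideal state adds at most $4\sqrt\epsilon$. \hfill$\square$

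\section{Receiver performance in a QKD scenario}\label{sec:perf}

To obtain key rates we need a model of the link without Eve; Theorem~1 does not depend on it. Each gate has an independent noise count with probability $d>0$. The mean numbers of detected signal and LO photons are $s=\mu T$ and $\nu$. Their relative phase has an independent error $\vartheta\in[-\pi/2,\pi/2]$ in each gate, with visibility $V=\E\cos\vartheta$. A K or C gate then stays dark with probability
\[
(1-d)\exp\bigl(-\nu-s-2ab\sqrt{\nu s}\cos\vartheta\bigr).
\]
Let $P$ be the click probability of such a gate, and let $\Gamma$ be the mean of $ab$ times the click indicator. With $\chi=(1-\xi)/k$, we have
\begin{equation}\label{honest}
\begin{gathered}
P\le\nu+d+s,\qquad \Gamma\ge2(1-d)e^{-\nu-s}V\sqrt{\nu s},\\
P_S,P_D\le d+s,\qquad (P_S-P_D)/k\le\chi s ,
\end{gathered}
\end{equation}
where $P_S,P_D$ are the click probabilities in S and D gates.

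\emph{The test.} For $|x|\le\delta$ we use $-\ln(1+x)\le-x+x^2/[2(1-\delta)]$ and $|\ln(1+x)|\le|x|/(1-\delta)$. These give
\begin{equation}\label{EW}
\E W\le NR+\frac\Lambda\gamma+\frac{\gamma Nv}{2(1-\delta)},\quad
{\rm Var}\,W\le\frac{Nv}{(1-\delta)^2},
\end{equation}
where
\begin{align*}
R&=(1+\lambda)\chi s-g\Gamma+\nu B,\\
v&=\frac{2(1+\lambda)^2(d+s)}{k^2p}+\frac{g^2(\nu+d+s)}{p_C}\ \ge\ \E y_i^2 .
\end{align*}
Dark counts thus matter mainly through the fluctuation $\sqrt{Nv}$.

\emph{Reconciliation.} Let $D_j$ be the sum of $a_ib_i$ over the key clicks in bin $j$. Alice knows $z_jD_j$. For a fixed $\beta>0$ she assigns to each candidate $z'$ the probability $\prod_j(1+e^{-\beta z'_jz_jD_j})^{-1}$. The true string has probability $2^{-I}$, with
\[
I=\sum_j\log_2(1+e^{-\beta D_j}),
\]
so at most $2^I$ candidates are at least as likely. Bob sends an $L$-bit two-universal hash, and Alice picks the most likely candidate consistent with it. She fails with probability at most
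\begin{equation}\label{dec}
\Pr[I>L-10]+2^{-10}.
\end{equation}
Let $\theta=Np_K/m$ be the mean number of K gates per bin, and let $S=\theta\Gamma^2/P$ be the signal to noise ratio of a bin. For $\tanh\beta=\Gamma/P$,
\[
\E e^{-\beta D_j}\le e^{\theta[P(\cosh\beta-1)-\Gamma\sinh\beta]}
=e^{\theta(\sqrt{P^2-\Gamma^2}-P)} ,
\]
which is at most $e^{-S/2}$. For this choice of $\beta$,
\begin{equation}\label{EI}
\E I\le me^{-S/2}/\ln2 .
\end{equation}

\medskip\noindent\textbf{Theorem 2.} \emph{Fix $\nu,\xi,V,d_0$, put $V_0=(1-d_0)e^{-\nu}V$, and suppose that}
\begin{equation}\label{cond}
\Bigl(2+\frac{\nu}{\nu+d_0}\Bigr)V_0^2>2\chi .
\end{equation}
\emph{There are constants $c,C>0$ with the following property. For all $d\le d_0$, $0<T\le1$, $\Lambda\ge1$ and}
\[
N\ge C\Lambda\,(d+T)/T^2 ,
\]
\emph{the protocol parameters can be chosen such that $\ell\ge cNT$ and the honest abort probability is below $2\,\%$.}
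\medskip

For $d_0\ll\nu\ll1$, condition~\eqref{cond} becomes $V^2>2/3$. With $d_0=2\cdot10^{-5}$, $\nu=2\cdot10^{-3}$ and $\xi=0.01$, it holds for every $V\ge0.82$.

\medskip
\emph{Proof.} Take $p_K=p_C=p=1/4$, $\lambda=\sqrt\mu$ and $g=\tau=V_0\sqrt{s/\nu}$. Using $s\le\mu$ and $1-\kappa\le2\mu$, Eq.~\eqref{honest} gives
\[
R\le s\bigl[r+O(\sqrt{\Lambda/N})\bigr],\qquad \Gamma^2/P\ge4\varrho s,
\]
where
\begin{align*}
r&=(1+\sqrt\mu)\chi+V_0^2(1-2e^{-\mu})+4\sqrt\mu,\\
\varrho&=V_0^2e^{-2\mu}\nu/(\nu+d_0+\mu).
\end{align*}
As $\mu\to0$, $\varrho-2r$ tends to the difference of the two sides of Eq.~\eqref{cond}. So we can fix $\mu$ and $r'>0$ with $r<r'<\varrho/2$. We then fix $x$ so large that $200e^{-2\varrho x}<e^{-4r'x}/4$.

All implied constants below are independent of $d,T,\Lambda,N$, and $o(1)$ refers to $C\to\infty$. Set
\[
U=r'p_KNs,\quad m=\lceil p_KNs/x\rceil,\quad\gamma=\sqrt{\frac{\Lambda}{N(d+T)}} .
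\]
The assumption on $N$ gives $\gamma\le C^{-1/2}$, $\Lambda/N\le1/C$, $NT\ge C\Lambda$ and $\sqrt{\Lambda N(d+T)}\le C^{-1/2}NT$. Also $v=O(d+T)$, and $w,w'$ are bounded. By Eq.~\eqref{EW} and Chebyshev's inequality, $W\le Ns[r+o(1)]$ with probability at least $0.99$. The threshold in step~1 is $Ns[r'-o(1)]$, so the test then passes for large $C$.

Since $m/\Lambda\to\infty$, Eq.~\eqref{f} gives $f=(1-e^{-2r'x})/2+o(1)$. Pinsker's inequality yields
\[
1-h(f)\ge e^{-4r'x}/(2\ln2)-o(1).
\]
Moreover $S\ge4\varrho x-o(1)$. Take $L=\lceil200\,me^{-S/2}/\ln2\rceil+10$. By Eqs.~\eqref{dec} and \eqref{EI} and Markov's inequality, decoding fails with probability below $0.006$. Finally Eq.~\eqref{ell} gives
\[
\ell\ge m\bigl[e^{-4r'x}/(4\ln2)-o(1)\bigr],
\]
which is at least $cNT$ for large $C$. \hfill$\square$
\medskip

The bins matter here. For $s\ll\nu$ and one raw key bit per click, the phase error cost would be of order $s\ln(\nu/s)$ per gate, while Alice's information is only of order $s$. The bins remove this logarithm.

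The number of gates in Theorem~2 cannot be improved by more than a constant factor when $T\le d$ and $\epsilon$ is small. Consider any protocol in which Alice sends coherent states, of any amplitudes and in any number of modes. Bob applies passive linear optics and displacements, and uses $N$ single-mode threshold detector gates in total. Each has efficiency at most $\eta$ and dark count probability $d$. The settings may be random, but do not depend on detection results. The honest channel has transmittance $t$ and possibly phase noise, and $T=\eta t$. Public discussion is unrestricted. This class contains our receiver and the standard decoy-state, differential phase shift and coherent one-way setups.

\medskip\noindent\textbf{Theorem 3.} \emph{If such a protocol is $\epsilon_c$-correct and $\epsilon_s$-secret, and honestly outputs a nonempty key with probability $q$, then}
\[
N\ge\frac{2d}{T^2}\Bigl[q\ln\frac{1}{2(\epsilon_c+\epsilon_s)}-\ln2\Bigr].
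\]
\emph{This holds even if the dark counts are perfectly calibrated and Eve cannot influence them.}
\medskip

\emph{Proof.} Let Eve heterodyne each of Alice's modes and resend the measured amplitude through the honest channel. Let $q'$ be the probability of a nonempty key under this attack.

As usual for intercept-resend attacks~\cite{Curty}, the views of Alice and Bob are independent given Eve's outcomes and the public transcript. Eve can therefore sample a copy of Alice's key that agrees with Bob's as often as the true one does. Her guess of Bob's first bit is right, jointly with acceptance, with probability at least $q'-\epsilon_c$. Secrecy bounds this by $q'/2+\epsilon_s$. Hence $q'\le2(\epsilon_c+\epsilon_s)$.

Now fix all settings and phase errors. Honestly, gate $i$ stays dark with probability $(1-d)e^{-|u_i|^2}$, where $u\in\mathbb C^N$ is the vector of detected amplitudes. The attack adds to $u$ a circular Gaussian vector with covariance $\Sigma\le T\cdot1$.

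The honest click statistics are also those of ideal detectors acting on thermal states with $\bar n=d/(1-d)$ photons, displaced by $u/\sqrt{1-d}$. The attack changes the thermal covariance from $\bar n$ to $\bar n+\Sigma/(1-d)$. We undo the displacement and diagonalize $\Sigma$ by a passive unitary. The relative entropy of the honest state with respect to the attacked one is then
\[
\sum_{j=1}^N\int_{\bar n}^{\bar n+\sigma_j}\frac{(n-\bar n)\,dn}{n(n+1)}
\le\sum_{j=1}^N\frac{\sigma_j^2}{2\bar n(\bar n+1)}\le\frac{NT^2}{2d},
\]
where $\sigma_j\le T/(1-d)$ are the eigenvalues of $\Sigma/(1-d)$. Averaging over the settings and using data processing, this also bounds the relative entropy of the event that a key is output. The latter is at least $q\ln(1/q')-\ln2$. \hfill$\square$
\medskip

The constants in the proof of Theorem~2 are crude, so we give explicit ones for the detector of Ref.~\onlinecite{Walenta}. We raise its measured noise to $d=2\cdot10^{-5}$ as an allowance for afterpulses. The yield below uses the memoryless model of this section, which omits hold-off and late counts. These would lower the yield but do not affect security.

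\medskip\noindent\textbf{Corollary.} \emph{Let $d=2\cdot10^{-5}$, $V=0.99$, $\nu=4\cdot10^{-4}$ and $\xi=0.01$. For every $T\le10^{-5}$, $N=10^4/T^2$ gates give $\ell\ge10^{-3}NT$ secret bits, with $\epsilon_c+\epsilon_s<10^{-10}$ and honest abort probability below $2\,\%$.}
\medskip

\emph{Proof.} With $v_0=5\cdot10^{-4}$, choose
\begin{gather*}
\mu=0.03,\quad(p_K,p_C,p)=(0.25,0.05,0.35),\quad\Lambda=50,\\
\lambda=1,\quad g=1.8\sqrt{s/\nu},\quad\tau=0.85\sqrt{s/\nu},\\
\gamma=10/\sqrt{Nv_0},\quad U=0.085Ns,\\
m=\lceil0.87Ns\rceil,\quad L=\lceil0.525m\rceil .
\end{gather*}
Then $s\le3\cdot10^{-7}$, $Ns^2=9$ and $Ns\ge3\cdot10^7$. Theorem~1 gives $\epsilon_c+\epsilon_s<7\cdot10^{-11}$.

For the test, we have $\kappa'\ge0.94176$, $\chi\le1+10^{-7}$ and $\Gamma\ge1.979\sqrt{\nu s}$. Thus
\[
R/s\le2\chi-3.5622+4.685-3.06\kappa'\le0.2411 .
\]
Also $v\le v_0$, $\delta<3\cdot10^{-4}$ and $\sqrt{Nv_0}\le0.007454Ns$. Each summand of $W$ has modulus below 6. By Bernstein's inequality, $W$ exceeds its mean by $3.2\sqrt{Nv_0}$ with probability below $0.007$. Otherwise Eq.~\eqref{EW} gives
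\[
W\le(0.2411+13.21\cdot0.007454)Ns\le0.3396Ns,
\]
while the threshold is at least $0.3399Ns$.

For reconciliation we take $\beta=2\Gamma/P$. Equation~\eqref{honest}, together with $P\ge\nu$ and $\Gamma\le2\sqrt{\nu s}$, gives $1.07\le S\le1.15$ and $\beta\le0.11$. The variable $\beta D_j$ is a sum of $N$ independent terms, with total mean $2S$ and variance at most $4S$. We replace the terms one by one by Gaussians with the same mean and variance. The third derivative of $\ln(1+e^{-y})$ is at most $1/(6\sqrt3)$ in modulus. The third absolute central moments of all the old and new terms sum to at most $1.01\beta^3\theta P=4.04\beta S$. By Taylor's formula, $\E I/m$ changes by at most
\[
\frac{4.04\,\beta S}{36\sqrt3\,\ln2}<0.013 .
\]
By convexity, raising the variance to $4S$ only increases the expectation. The resulting value is one minus the capacity of the binary-input Gaussian channel at signal to noise ratio $S$. This capacity reaches $1/2$ at noise standard deviation $0.979$, that is at $S\approx1.044$~\cite{Richardson}. Hence $\E I\le0.513m$.

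Removing one key click changes $I$ by at most $\beta/\ln2$. The Efron--Stein inequality gives ${\rm Var}\,I\le4mS/(\ln2)^2\le9.6m$. Since $m\ge2.6\cdot10^7$, Chebyshev's inequality bounds Eq.~\eqref{dec} by $0.005$.

Finally, Eq.~\eqref{f} gives $f\le0.0888+0.00062$, so $h(f)<0.435$. Therefore $\ell\ge0.04m-148\ge10^{-3}NT$. \hfill$\square$
\medskip

With $\eta=0.1$, the value $T=10^{-5}$ corresponds to 40~dB of loss before the detector, including the receiver optics. This is 200~km at 0.2~dB/km if the receiver optics are lossless. The $10^{14}$ gates take 22 hours at 1.25~GHz and give $10^6$ bits, or about 12~bit/s. At this point there are over 60 noise counts per detected signal photon, and the loss exceeds both limits quoted in the introduction. Each further 5~dB needs ten times as many gates, so 225~km takes about nine days. The chosen $L$ amounts to a binary code of rate 0.475 on a channel of capacity near $1/2$. Our proof uses random hashing for this step and makes no claim about decoding time.

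\section{Conclusions}

We have shown that the dark counts of a gated single photon detector limit the speed at which a long link can be certified, but set no maximum distance. With a weak LO and a shutter, the key rate is linear in the transmittance at every loss. For $T\le d$, of order $d\ln(1/\epsilon)/T^2$ gates are necessary and sufficient. For a room temperature sine gated diode the bounds give a key over 200~km in less than a day, compared with the 25~km of Ref.~\onlinecite{Walenta} and the 100~km demonstrated in Ref.~\onlinecite{Comandar}.

These figures are predictions. They require a phase-locked LO and modulators at the gate rate, and the proof takes the LO settings to be exact. Stray light arriving through the fiber is not subtracted and still limits the range. Theorems~2 and~3 agree in order only, and in the example they differ by a factor of about $10^7$ in $N$, so better protocols may shorten the acquisition time considerably.

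\end{document}
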